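# On Kraus's criterion for the Fermat equation over $\mathbb Q(\sqrt5)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kraus showed that Fermat's Last Theorem holds over $\mathbb Q(\sqrt5)$ for a prime exponent $p$ whenever a suitable auxiliary prime $np+1$ exists. We give a shorter proof of his criterion. It needs no normalisation of the solutions modulo $4$, no Tate algorithm and no computer tables. The main point is that the newforms of level dividing $16$ can be counted by hand, and that all of them come from the relation $1+u=u^2$ satisfied by the golden ratio.

## INTRODUCTION

Given a number field $K$ and an odd prime $p$, *Fermat's theorem over $K$ for the exponent $p$* is the assertion that
$$a^p+b^p+c^p=0,\qquad a,b,c\in K,$$
implies $abc=0$. It is due to Wiles for $K=\mathbb Q$ ([16]), and to Jarvis and Meekin for $K=\mathbb Q(\sqrt2)$ and $p\ge5$ ([9]). Freitas and Siksek obtained it for all large $p$ over five sixths of the real quadratic fields ([6]), a proportion since raised to one by Freitas and Kraus ([4]). For squarefree $d\le 23$ other than $5$ and $17$, it is known over the real field $\mathbb Q(\sqrt d)$ for every $p\geq5$ ([7]).

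None of these results covers $\mathbb Q(\sqrt5)$. For this field, Kraus gave in 2014 a criterion involving Wendt's resultant, and used it to treat the exponents $5\le p<10^7$ ([12]). Chen, Efemwonkieke and Sun later settled a set of exponents of density $5/8$ ([2]), taking over Kraus's study of the Frey curve. His proof of the criterion is the only one I know of.

The purpose of this note is to give a simpler one. The deep theorems invoked are the same, but most of the work specific to $\mathbb Q(\sqrt5)$ disappears.

## 1. Statement of the results

Throughout, $K=\mathbb Q(\sqrt5)$, the number $p$ is a prime $\ge5$, and
$$W_n=\operatorname{Res}\bigl(X^n-1,\,(X+1)^n-1\bigr).$$
Both statements below are due to Kraus ([12]).

**Theorem.** *Let $n$ be a positive integer and put $q=np+1$. Assume that:*

1. *$n\equiv2\pmod4$ and $n<p-2$;*
2. *$q$ is prime, $q\equiv\pm1\pmod5$ and $q\nmid W_n$.*

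*Then every solution of $a^p+b^p+c^p=0$ in $K$ has $abc=0$.*

**Corollary.** *The same conclusion holds if $2p+1$ is prime and $p\equiv4\pmod5$, or if $10p+1$ is prime.*

## 2. Principle of the proof

A non-trivial solution gives the Frey curve $E_0: y^2=x(x-a^p)(x+b^p)$. In [12], the solution is first moved into one of five configurations modulo $4$. The reduction type at $2$ is found for each, in order to reach a level dividing $8$. Irreducibility of the $p$-torsion is then proved in four cases. Finally, the newform of level $8$ and its elliptic curve are read from two databases.

Here we settle for a level dividing $16$, a bound which holds without rescaling the solution (Lemma 2). The same bound applies to the four curves attached to the relation $1+u=u^2$ and its unit multiples. Burnside's lemma for $A_5$ shows that there are only four newforms of level dividing $16$, so these curves account for all of them (Lemma 3). The bound also yields irreducibility, whatever the parity of $abc$. The four curves are twists of one another, and the auxiliary prime eliminates them all at once.

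Several ideas are borrowed:

- The conductor formulas of §4, the level $16$, and the treatment of the isogeny characters by ray class groups appear in Freitas–Siksek ([7], §§4–6), in combination with Tate's algorithm and machine computations.
- Evaluating an isogeny character on a unit is a device found in [11].
- Lemma 3 carries out Dembélé's method ([3]) by hand. Its count agrees with the tables [13], on which it does not depend.
- The curve of conductor $8$ is already written in Frey form in [2].
- The use of the prime $q$ in §7.1 is Kraus's argument, slightly shortened.

All modular forms below are Hilbert cusp forms over $K$ of weight $(2,2)$ and trivial character, and newforms are normalised. Besides class field theory and the standard theory of elliptic curves, we use the following results.

**(A) Small exponents** ([8], th. 5.1). Fermat's theorem holds over every real quadratic field for $p=5,7,11$.

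**(B) Torsion** (Kamienny, Kenku, Momose; see [10], th. 1). The torsion subgroup of an elliptic curve over a quadratic field has order at most $24$.

**(C) Modularity** ([5]). Every elliptic curve over $K$ has the same $L$-function as a newform whose level is the conductor of the curve.

**(D) Level lowering** ([6], th. 7). Let $p\ge7$, and let $E/K$ be an elliptic curve with minimal discriminant $\mathfrak D$ and with $E[p]$ irreducible. Suppose that at each $\mathfrak p\mid p$ the curve is semistable and $p\mid v_{\mathfrak p}(\mathfrak D)$. Let $\mathfrak M$ be the conductor of $E$ divided by the primes $\mathfrak l$ of multiplicative reduction for which $p\mid v_{\mathfrak l}(\mathfrak D)$. Then $E[p]$ is the residual representation of a newform of level $\mathfrak M$, at some prime above $p$ of its coefficient field.

**(E) Jacquet–Langlands** ([3], §§2–3; see also [1], §2.1). Let $R$ be the icosian order, a maximal order in Hamilton's quaternions over $K$. The group $G=R^*/O_K^*$ is isomorphic to $A_5$, and its elements are represented by quaternions of norm $1$. For a non-zero ideal $\mathfrak n$, it acts on $\mathbb P^1(O_K/\mathfrak n)$ through $R/\mathfrak nR\simeq M_2(O_K/\mathfrak n)$. The dimension of the space of cusp forms of level $\mathfrak n$ is the number of orbits minus one.

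## 3. The ring $O_K/4O_K$

Let $u=(1+\sqrt5)/2$. The ring $O_K=\mathbb Z[u]$ is principal, and $\mathfrak P=2O_K$ is prime with residue field $\mathbb F_4$. The unit $u^3=2+\sqrt5$ satisfies
$$u^3-1=2u,\qquad u^3+1=2u^2,\qquad u^6-1=4u^3. \tag{1}$$

**Lemma 1.** *The ray class group of $K$ of modulus $4O_K$, with no real place in the modulus, is trivial.*

*Proof.* This group is the quotient of $(O_K/4O_K)^*$, which has order $12$, by the image of the units. The unit $u$ has order $3$ modulo $2$. By (1), it has order $6$ modulo $4$, and $u^3\not\equiv-1\pmod 4$. Hence $u$ and $-1$ generate a subgroup of order $12$. ∎

## 4. The elliptic curves $E(A,B)$

Write $f(E)$ for the conductor exponent of an elliptic curve $E$ at $\mathfrak P$. We shall use the following observation twice.

Suppose that, for some odd prime $\ell$, the Galois module $E[\ell]$ over $K_{\mathfrak P}$ is an extension of two characters. Their product is unramified, so they have the same conductor exponent $m$. If $m\ge1$, inertia does not act unipotently and the reduction is additive. By definition, $f(E)$ is then $2$ plus the Swan conductor of $E[\ell]$ ([15], IV.10). Each character contributes $m-1$ to the latter, so
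$$f(E)=2m\qquad\text{if } m\ge1. \tag{2}$$

Let $A,B,C$ be non-zero, pairwise coprime elements of $O_K$ with $A+B+C=0$. Consider the curve
$$E(A,B):\ y^2=x(x-A)(x+B),\qquad c_4=16(C^2-AB),\quad \Delta=16(ABC)^2.$$

**Lemma 2.**

1. *Let $\mathfrak l\ne\mathfrak P$ be a prime. The equation is minimal at $\mathfrak l$. The reduction is good if $\mathfrak l\nmid ABC$, and multiplicative otherwise.*
2. *If $2\nmid ABC$, or if $32\mid A$, then $f(E(A,B))\le4$.*

*Proof.* 1) If $\mathfrak l\mid\Delta$, then $\mathfrak l$ divides exactly one of $A,B,C$, so $\mathfrak l\nmid c_4$.

2) If $2\nmid ABC$, Ogg's formula ([15], IV.11) gives $f\le v_{\mathfrak P}(\Delta)=4$.

Suppose that $32\mid A$, and put $\lambda=A/B$. Our curve is the quadratic twist by $B$ of $y^2=x(x-\lambda)(x+1)$. The substitution $x=4X$, $y=8Y+4X$ turns this last equation into
$$Y^2+XY=X^3-\frac{\lambda}{4}X^2-\frac{\lambda}{16}X,$$
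which reduces modulo $\mathfrak P$ to the nodal cubic $Y^2+XY=X^3$.

Thus $E(A,B)$ is the twist of a curve with multiplicative reduction by the character $\eta$ of $K_{\mathfrak P}(\sqrt B)/K_{\mathfrak P}$. The discriminant of this extension divides $4B$, so the conductor exponent $m$ of $\eta$ is at most $2$. If $m=0$, then $f=1$. Otherwise, by Tate's uniformisation, the $3$-torsion of $E(A,B)$ is an extension of two characters equal to $\eta$ on inertia, and (2) gives $f=2m\le4$. ∎

## 5. The newforms of level dividing $16$

For $\varepsilon\in\{1,-1,u,-u\}$, the three units $\varepsilon$, $\varepsilon u$, $-\varepsilon u^2$ have sum zero. By Lemma 2, the conductor of
$$E_\varepsilon=E(\varepsilon,\varepsilon u):\quad y^2=x(x-\varepsilon)(x+\varepsilon u)$$
divides $16$. This curve is the quadratic twist of $E_1$ by $\varepsilon$. At a prime $\mathfrak l$ of good reduction of a curve $E$, we write $a_{\mathfrak l}(E)$ for the trace of Frobenius.

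**Lemma 3.** *Every newform of level dividing $16$ is attached to one of the curves $E_\varepsilon$.*

*Proof.* By (C), each $E_\varepsilon$ gives such a newform. We show that these four newforms are distinct, and that there are only four in all.

1) We have $u\equiv3$ modulo the prime $(\sqrt5)$ of norm $5$, and $u\equiv4$ modulo the prime $(4-u)$ of norm $11$. The values of $x(x-1)(x+u)$ at $x=0,1,2,\dots$ are
$$0,0,0,1,4\ \text{ in }\mathbb F_5,\qquad 0,0,1,9,8,4,3,0,1,1,6\ \text{ in }\mathbb F_{11}.$$
The two reductions of $E_1$ therefore have $8$ and $16$ points, and traces $-2$ and $-4$. Twisting by $u$ changes the sign of the first trace only, and twisting by $-1$ that of the second only. So the four newforms are distinct.

2) Let $d_r$ be the dimension of the space of cusp forms of level $2^r$. A newform of level $2^s$ with $s\le r$ contributes $r-s+1$ to $d_r$. Hence the number of newforms of level dividing $16$ is $d_4-d_3$.

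We apply (E) with $r\in\{3,4\}$. The set $\mathbb P^1(O_K/2^r)$ has $5\cdot4^{r-1}$ points. Let $\gamma\in R$ have norm $1$ and trace $t$. A fixed point of $\gamma$ gives an eigenvalue $\mu\in O_K/2^r$, which satisfies $\mu^2-t\mu+1=0$.

- If $\gamma$ has order $2$ in $G$, then $t=0$. This forces $\mu\equiv1\pmod2$, hence $\mu^2+1\equiv2\pmod4$. There is no fixed point.
- If $\gamma$ has order $5$ in $G$, then $t=\pm u^{\pm1}$, which is not $0$ or $1$ modulo $2$. Since $\mu+\mu^{-1}\in\{0,1\}$ for all $\mu\in\mathbb F_4^*$, there is no fixed point.
- If $\gamma$ has order $3$ in $G$, then $t=\pm1$, and $X^2-tX+1$ has two distinct roots in $\mathbb F_4$. By Hensel's lemma, $\gamma$ is diagonalisable with eigenvalues distinct modulo $2$. There are exactly two fixed points.

The group $A_5$ has twenty elements of order $3$, so Burnside's lemma gives
$$d_r+1=\frac{5\cdot4^{r-1}+40}{60}.$$
Thus $d_3=1$, $d_4=5$, and $d_4-d_3=4$. ∎

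## 6. The representation $\rho_{E_0,p}$

Assume that $p\ge7$ and that $a^p+b^p+c^p=0$ with $a,b,c\in K^*$. As $O_K$ is principal, we may take $a,b,c$ integral and pairwise coprime. If one of them is divisible by $2$, we call it $a$. Both parts of Lemma 2 then apply to
$$E_0=E(a^p,b^p).$$
Let $\rho_{E_0,p}$ be the representation of $\operatorname{Gal}(\overline K/K)$ on $E_0[p]$.

**Proposition.** *No line of $E_0[p]$ is stable under $\rho_{E_0,p}$.*

*Proof.* Suppose that $L$ is a stable line. Let $\varphi$ and $\varphi'$ be the characters giving the action on $L$ and on $E_0[p]/L$. Their product is the mod $p$ cyclotomic character $\chi$. Their ramification is as follows.

- At a prime not dividing $2p$, the curve is semistable. Inertia acts unipotently, so both characters are unramified.
- At $\mathfrak P$, both have conductor exponent at most $2$, by (2) and Lemma 2.
- At a prime above $p$, the curve is semistable and $K/\mathbb Q$ is unramified. Supersingular reduction would make inertia act irreducibly. So the reduction is ordinary or multiplicative, and the two characters restrict to $1$ and $\chi$ on inertia, in some order ([14], §§1.11–1.12).

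Choose $\psi\in\{\varphi,\varphi'\}$ unramified at one prime above $p$, at least. Suppose that $\psi$ is ramified at another prime $\mathfrak p\mid p$. Then $p$ splits, $K_{\mathfrak p}=\mathbb Q_p$, and $\psi=\chi$ on inertia at $\mathfrak p$.

View $\psi$ as an idele class character and evaluate it at $u^6$. This unit is totally positive and congruent to $1$ modulo $4$, so every local factor away from $\mathfrak p$ equals $1$. The factor at $\mathfrak p$ is $u^{\pm6}\bmod\mathfrak p$, the sign depending on the convention for the reciprocity map. Hence $\mathfrak p$ divides $u^6-1=4u^3$, which is impossible.

The finite part of the conductor of $\psi$ therefore divides $4$. Since $\psi^2$ is trivial at the real places, Lemma 1 gives $\psi^2=1$.

One of the curves $E_0$ and $E_0/L$ has a subgroup of order $p$ on which Galois acts by $\psi$. Its twist by $\psi$ has a $K$-rational point of order $p$. Isogenies of odd degree and quadratic twists preserve the $2$-torsion as a Galois module, so this twist also has all its $2$-torsion rational. Its torsion subgroup has order at least $4p\ge28$, contrary to (B). ∎

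## 7. Proofs of the stated results

### 7.1. The theorem

By (A), we may assume $p\ge7$. Suppose that there is a solution with $abc\neq0$, and take $a,b,c$ and $E_0$ as in §6. The prime $q$ splits in $K$. Let $\mathfrak q$ be a prime above it, so that $O_K/\mathfrak q=\mathbb F_q$ and $\mathfrak q\nmid 2p$.

We first check that $\mathfrak q\mid abc$. Otherwise, let $\alpha\in\mathbb F_q$ be the class of $(a/c)^p$. Then $\alpha+1$ is the class of $-(b/c)^p$. As $np=q-1$ and $n$ is even, we get $\alpha^n=(\alpha+1)^n=1$, whence $q\mid W_n$, against the hypothesis. So $E_0$ has multiplicative reduction at $\mathfrak q$, and Tate's uniformisation gives
$$\operatorname{tr}\rho_{E_0,p}(\operatorname{Frob}_{\mathfrak q})\equiv\pm(q+1)\equiv\pm2\pmod p. \tag{3}$$

By Lemma 2, we have $f(E_0)\le4$. At every $\mathfrak l\ne\mathfrak P$, the curve is semistable and its minimal discriminant has valuation $2p\,v_{\mathfrak l}(abc)$. In view of the Proposition, (D) shows that $\rho_{E_0,p}$ comes from a newform of level dividing $16$. By Lemma 3 and (3), there is an $\varepsilon$ with
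$$a_{\mathfrak q}(E_\varepsilon)\equiv\pm2\pmod p.$$

The $2$-torsion of $E_\varepsilon$ is rational, so $4$ divides $q+1-a_{\mathfrak q}(E_\varepsilon)$. Since $n\equiv2\pmod4$, it also divides $q+1$. Hence $s=a_{\mathfrak q}(E_\varepsilon)/2$ is an even integer congruent to $\pm1$ modulo $p$, and so $|s|\ge p-1$. Hasse's bound now gives
$$(p-1)^2\le s^2\le q=np+1,$$
that is, $n\ge p-2$. This contradicts the first hypothesis. ∎

### 7.2. The corollary

By (A), we may assume $p\ge13$. Apply the theorem with $n=2$ or $n=10$. In both cases $n<p-2$ and $q\equiv\pm1\pmod5$. Moreover $q$ exceeds every prime factor of $W_n$, because $W_2=-3$ and $W_{10}=-3\cdot11^9\cdot31^3$. ∎
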